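\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fix}{Fix}

\title{Character rigidity of non-uniform lattices without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the character rigidity theorem of Dogon, Glasner,
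Gorfine, Hanany and Levit for non-uniform higher-rank lattices. Their mixing
theorem, and the character theory of solvable groups behind it, are replaced by
one inequality, which follows from Lagrange interpolation and the mean ergodic
theorem.
\end{abstract}

\maketitle

\section{Introduction}

A higher-rank irreducible lattice has very few normal subgroups: by a theorem
of Margulis \cite{Margulis}, each of them is central or of finite index. Stuck
and Zimmer \cite{SZ} showed that, in Lie groups with property (T), the same
alternative governs the stabilizers of ergodic probability measure preserving
actions of the lattice.

Normal subgroups and actions both give rise to \emph{traces}, that is, to
positive definite class functions with value $1$ at the identity. The extreme
points of the convex set of traces are called \emph{characters}. Connes
suggested that the rigidity of lattices should extend to these functions; see
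\cite{Jones}.

\begin{definition}
A countable group $\Lambda$ is \emph{character rigid} if each of its characters
either vanishes off the center $\mathrm Z(\Lambda)$, or is the normalized trace
of an irreducible finite-dimensional unitary representation.
\end{definition}

By a \emph{semisimple group} we mean a finite product $H=\prod_i\bH_i(k_i)$,
with $k_i$ a local field and $\bH_i$ a connected semisimple $k_i$-group. We put
$\rank(H)=\sum_i\rank_{k_i}(\bH_i)$.\footnote{As usual, $H$ is taken to have no
compact factors. Nothing is lost by this. If compact factors are allowed, then
irreducibility must include Zariski density of the projections to them, or else
one could multiply the lattice by a finite non-abelian group. For non-uniform
lattices of higher rank, superrigidity \cite{Margulis} excludes such
projections.} The purpose of this paper is a new proof of the main theorem of
\cite{DGGHL}.

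\begin{theorem}[Dogon--Glasner--Gorfine--Hanany--Levit]\label{thm:main}
Let $\Lambda$ be a non-uniform irreducible lattice in a semisimple group $H$
with $\rank(H)\ge2$. Suppose that some almost simple factor of $H$ has rank one,
and that $\operatorname{char}(k_1)\ne2$. Then $\Lambda$ is character rigid.
\end{theorem}

Bekka \cite{Bekka} proved character rigidity for $\mathrm{SL}_n(\Z)$ with
$n\ge3$. Lattices in groups having a non-compact factor with property (T) were
settled in \cite{Peterson,BH,BBHP,BBH}. In the absence of property (T), Peterson
and Thom \cite{PT} treated $\mathrm{SL}_2$ over rings of $S$-integers with
infinitely many units, and \cite{DGGHL} builds on their work. The two proofs in
\cite{DGGHL} are the only proofs of Theorem \ref{thm:main} known to us. Machado
and Yifrach \cite{MY} have since obtained the Stuck--Zimmer alternative for all
irreducible lattices in higher-rank real Lie groups, but their result concerns
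actions and not general characters.

We prove the theorem in the following form, in which the trace need not be
extremal.

\begin{theorem}\label{thm:traces}
Let $\Lambda$ be as in Theorem \ref{thm:main}, and let $\varphi$ be a trace on
$\Lambda$. If no finite-index subgroup of $\Lambda$ fixes a non-zero vector in
the GNS representation of $\varphi$, then $\varphi$ vanishes off
$\mathrm Z(\Lambda)$.
\end{theorem}

Two further results of \cite{DGGHL} follow in a few lines. The first combines
Theorem \ref{thm:main} with the known property (T) case.

\begin{corollary}\label{cor:all}
In characteristic other than $2$, all non-uniform irreducible lattices in
semisimple groups of rank at least two are character rigid.
\end{corollary}

\begin{corollary}\label{cor:SZ}
Let $\Lambda$ be as in Theorem \ref{thm:main}. If an ergodic measure preserving
action of $\Lambda$ on a standard probability space $(X,\mu)$ is not essentially
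transitive, then $\mu(\Fix(g))=0$ for all $g\notin\mathrm Z(\Lambda)$.
\end{corollary}

\subsection{Main ideas}
By arithmeticity, the problem concerns a group $\bG(R)$, where $\bG$ has rank one
over a global field and $R$ has a unit of infinite order. Let $\bU$ and $\bV$ be
opposite unipotent radicals, and let $a$ be an element of infinite order in the
corresponding split torus. The earlier proofs all pass through a mixing theorem,
which says that an infinite-dimensional character tends to zero on the cosets
$a^n\bU(R)$, uniformly as $n\to\infty$. To obtain it, \cite[\S\S5--6]{DGGHL}
analyzes the characters of $\langle a\rangle\ltimes\bU(R)$, disintegrates the
trace over them, and splits the GNS representation accordingly. Two observations
make all of this unnecessary.

The first is that, for $n\ne0$, the conjugacy class of an element
$h\in a^n\bU(R)$ contains a whole coset of a congruence subgroup of $\bU(R)$.
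The conjugating elements are given by an explicit polynomial. Consequently the
value of a trace at $h$ is determined, up to a uniformly small error, by the
projection $p_I$ onto the vectors fixed by a deep congruence subgroup $\bU(I)$.
The same is true of $\bV$ and its projections $q_I$.

The second is that no decay is needed. For a suitable torus, the average of the
conjugates $a^{-n}ga^n$ of a non-central element $g$ can be compared directly
with the ergodic average of $a^2$. The result is the inequality
\[
|\varphi(g)|^2\le\sup_I\tau(p_I\wedge q_I),
\]
where $\tau$ is the extension of $\varphi$ to the von Neumann algebra. So if
$\varphi(g)\neq0$, then $\bU(I)$ and $\bV(I)$ have a common fixed vector, and
these two groups generate a subgroup of finite index by a theorem of Raghunathan
and Venkataramana. Since this conclusion is about fixed vectors, it passes
easily to commensurable groups. We need neither the commensurability theory of
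\cite[\S4]{DGGHL} nor the countability of the set of finite-dimensional
representations.

Several ingredients come from earlier work. Averaging over conjugates is Bekka's
device \cite[Lemma 16]{Bekka}. The projections $p_I$ and $q_I$ were introduced in
the proof of \cite[Proposition 2.2]{PT}. That proof contains our Proposition
\ref{prop:uniform} for $\mathrm{SL}_2$, where $\bU$ is abelian and the
commutators $[h,u]$ form a group. From \cite{DGGHL} we take the reduction to
arithmetic groups, the choice of a torus adapted to $g$, the use of Kaplansky's
formula, and the orthogonality trick in \S\ref{sec:proof}. What is new is the use
of Lemma \ref{lem:conj} to treat all $\bU$ at once, and the inequality above.

No result of \cite{DGGHL} or \cite{PT} is assumed. Apart from textbook material,
the proof of Theorem \ref{thm:main} quotes only Theorems \ref{thm:arith} and
\ref{thm:RV}. Neither involves traces, and both proofs in \cite{DGGHL} use them
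as well.

\subsection{Structure of the paper}
Standard facts on traces and on arithmetic groups are collected in
\S\ref{sec:traces} and \S\ref{sec:arith}. The two observations above are the
subject of \S\ref{sec:solvable} and \S\ref{sec:key}. Theorems \ref{thm:main} and
\ref{thm:traces} are deduced in \S\ref{sec:proof}, and the corollaries in
\S\ref{sec:further}.

\section{Traces and projections}\label{sec:traces}

A \emph{tracial representation} of a countable group $\Lambda$ is a unitary
representation $\pi$ on a Hilbert space $\cH$, together with a unit vector $\xi$
(not necessarily cyclic), such that the state
$\tau(x)=\langle x\xi,\xi\rangle$ satisfies $\tau(xy)=\tau(yx)$ on
$\cM=\pi(\Lambda)''$. Then $\varphi=\tau\circ\pi$ is a trace on $\Lambda$. The
pullback of a tracial representation by a homomorphism is again tracial. The GNS
representation of any trace is tracial, and the trace is a character exactly when
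the resulting algebra $\cM$ is a factor \cite[Chapter 11]{BdlH}.

We write $g$ for the operator $\pi(g)$, and use three standard facts.
\begin{enumerate}
\item[(P1)] For a subgroup $K\le\Lambda$, the projection $p_K$ onto the $K$-fixed
vectors lies in $\cM$ and commutes with the normalizer of $K$. The vector
$p_K\xi$ lies in the closed convex hull of $K\xi$, being its element of least
norm.
\item[(P2)] (Mean ergodic theorem.) For $s\in\Lambda$, the averages
$\frac1N\sum_{n=1}^Ns^n$ converge strongly to $p_{\langle s\rangle}$.
\item[(P3)] (Kaplansky's formula \cite[Proposition 2.4.5]{AP}.) Projections
$p,q\in\cM$ satisfy $\tau(p\wedge q)+\tau(p\vee q)=\tau(p)+\tau(q)$.
\end{enumerate}

\section{Arithmetic lattices}\label{sec:arith}

Let $F$ be a global field, $S$ a non-empty finite set of places containing the
Archimedean ones, and $R$ the ring of $S$-integers. Ideals of $R$ are always
assumed non-zero, so they have finite index. For an $F$-subgroup
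$\bH\le\mathbf{SL}_m$ and an ideal $I$, let $\bH(I)$ be the kernel of reduction
modulo $I$ on $\bH(R)=\bH(F)\cap\mathrm{SL}_m(R)$. It is a normal subgroup of
finite index in $\bH(R)$. A statement holds \emph{for all small $I$} if it holds
for all ideals contained in some fixed ideal. We identify a variety with its
points over an algebraic closure of $F$, and write $[g,h]=g^{-1}h^{-1}gh$.

We need the arithmeticity theorem in the following form. See \cite[Theorem
IX.1.11 and Remark IX.1.6(i)]{Margulis}, and also \cite{Ven88,Rag89} for positive
characteristic. The isotropy of $\bG$ is the compactness criterion for arithmetic
lattices.

\begin{theorem}[Margulis]\label{thm:arith}
Let $\Lambda$ be a non-uniform irreducible lattice in a semisimple group $H$ of
rank at least two. There are $F,S,R$ as above with
$\operatorname{char}(F)=\operatorname{char}(k_1)$, a connected, simply connected,
absolutely almost simple and $F$-isotropic $F$-group $\bG\le\mathbf{SL}_m$, and a
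homomorphism $f\colon\bG(R)\to H$ whose image is commensurable with $\Lambda$.
The ranks of the almost simple factors of $H$ are the numbers $\rank_{F_v}(\bG)$
for $v\in S$.
\end{theorem}

\subsection{The Standing Assumptions}\label{sub:standing}
Until the end of \S\ref{sec:key} we assume that $|S|\ge2$, that
$\bG\le\mathbf{SL}_m$ is a connected, simply connected, absolutely almost simple
$F$-group with $\rank_F(\bG)=1$, and that $\Gamma$ is a normal subgroup of finite
index in $\bG(R)$. The characteristic of $F$ is arbitrary unless stated
otherwise.

\begin{theorem}[Raghunathan, Venkataramana \cite{Rag76,Ven94}]\label{thm:RV}
Suppose that $\operatorname{char}(F)\ne2$. If $\bU$ and $\bV$ are the unipotent
radicals of two opposite minimal parabolic $F$-subgroups of $\bG$, then
$\langle\bU(I),\bV(I)\rangle$ has finite index in $\bG(R)$ for every ideal $I$.
\end{theorem}

\subsection{A torus adapted to an element}
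The next lemma uses only the basic structure theory of isotropic groups
\cite[\S\S20--21]{Borel}. Part (1) is the computation of \cite[\S7.1]{DGGHL}.

\begin{lemma}\label{lem:torus}
Let $g\in\Gamma$ be non-central in $\bG$. There are opposite minimal parabolic
$F$-subgroups, with unipotent radicals $\bU$ and $\bV$, and an element
$a\in\Gamma$ normalizing $\bU$ and $\bV$, with the following properties.
\begin{enumerate}
\item $[g,a^n]\in a^{2n}\bU$ for all $n\in\Z$.
\item $a=\sum_it^iE_i$, where $t\in F^\times$ has infinite order and the $E_i$
are the projections of a $\Z$-grading of $F^m$. Moreover $E_iuE_i=E_i$ for all
$i$ and all $u\in\bU\cup\bV$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection of all minimal parabolic $F$-subgroups is normalized by the
Zariski-dense group $\bG(F)$. It is therefore a proper closed normal subgroup of
$\bG$, and so it is central. Choose a minimal parabolic $F$-subgroup $\bP$ with
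$g\notin\bP$. Write $\bP=\mathrm Z_{\bG}(\bA)\ltimes\bU$, where $\bA$ is a
one-dimensional $F$-split torus and $\bU$ is the unipotent radical. Let
$w\in\bG(F)$ normalize $\bA$ and act on it by inversion, and put
$\bV=w\bU w^{-1}$. The Bruhat decomposition gives $g\in uw\bP(F)$ for some
$u\in\bU(F)$. After conjugating $\bA$, $w$ and $\bV$ by $u$, we may assume that
$g=wb$ with $b\in\bP(F)$. Since $\bA$ is central in $\bP/\bU$, every $a\in\bA$
satisfies
\[
[g,a^n]=b^{-1}(w^{-1}a^{-n}w)\,b\,a^n=b^{-1}a^nb\,a^n\in a^{2n}\bU .
\]

Choose an $F$-isomorphism $\lambda\colon\mathbf G_{\mathrm m}\to\bA$, and let
$E_i$ be the projections onto its weight spaces in $F^m$, so that
$\lambda(z)=\sum_iz^iE_i$. Each $u\in\bU\cup\bV$ is contracted to the identity
under conjugation by $\lambda(z)$, as $z$ tends to $0$ or to $\infty$. This
conjugation does not change the diagonal blocks of $u$, so $E_iuE_i=E_i$.

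As $|S|\ge2$, Dirichlet's unit theorem provides a unit $t\in R^\times$ of
infinite order. Let $d\in R\setminus\{0\}$ be a common denominator of the entries
of the $E_i$. Replacing $t$ by a power, we arrange that $t\equiv1\pmod{dR}$. Then
$\lambda(t)=1+\sum_i(t^i-1)E_i$ lies in $\bG(R)$. After passing to a further
power of $t$, the element $a=\lambda(t)$ lies in $\Gamma$.
\end{proof}

\section{Conjugacy classes in arithmetic solvable groups}\label{sec:solvable}

Fix $a$, $\bU$ and $\bV$ as in Lemma \ref{lem:torus}. In this section only
property (2) is used, so everything said about $\bU$ applies equally to $\bV$.

\begin{lemma}\label{lem:conj}
Let $h\in a^n\bU(F)$ with $n\ne0$. For each ideal $I$ there is an ideal $J$ such
that
\[
h\,\bU(J)\subseteq\{xhx^{-1}:x\in\bU(I)\}.
\]
\end{lemma}

The underlying fact, that $x\mapsto xa^nx^{-1}$ is an isomorphism of varieties
$\bU\to a^n\bU$, is classical \cite[Proposition 9.3]{Borel}. We write down the
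inverse, using the usual intertwiner between two systems of spectral projections.

\begin{proof}
Put $s=a^n=\sum_it^{ni}E_i$. The scalars $t^{ni}$ are distinct, so Lagrange
interpolation gives polynomials $\ell_i\in F[X]$ with $\ell_i(s)=E_i$. Define a
polynomial map on $m\times m$ matrices by
\[
\sigma(y)=\sum_i\ell_i(y)E_i .
\]
For $x\in\bU$ we have
\[
\sigma(xsx^{-1})=x\sum_iE_ix^{-1}E_i=x .
\]
Thus the morphism $x\mapsto xsx^{-1}$ from $\bU$ to $s\bU$ is injective. These
varieties are irreducible of the same dimension, so the image is dense. The closed
conditions
\[
\sigma(y)\in\bU\qquad\text{and}\qquad y\,\sigma(y)=\sigma(y)\,s
\]
hold on the image, and hence for all $y\in s\bU$.

It follows that for $v\in\bU(F)$ the element $x=\sigma(hv)\sigma(h)^{-1}$ lies in
$\bU(F)$ and satisfies $xhx^{-1}=hv$. The entries of $x-1$ are polynomials over
$F$, without constant term, in the entries of $v-1$. Take $J=dI$, where
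$d\in R\setminus\{0\}$ is a common denominator of their coefficients.
\end{proof}

Apply the lemma to $h=a$ and $I=R$. Since $\Gamma$ is normal in $\bG(R)$ and
contains $a$, we get $a\bU(J)\subseteq\Gamma$. Hence $\bU(I)\le\Gamma$ for all
small $I$, and likewise $\bV(I)\le\Gamma$. From now on we consider only ideals
for which both inclusions hold. Given a tracial representation of $\Gamma$, we
abbreviate
\[
p_I=p_{\bU(I)}\qquad\text{and}\qquad q_I=p_{\bV(I)} .
\]

\begin{proposition}\label{prop:uniform}
Fix a tracial representation of $\Gamma$ and $\varepsilon>0$. For all small $I$,
the estimate
\[
|\varphi(h)-\tau(hp_I)|\le\varepsilon
\]
holds simultaneously for all $n\ne0$ and all $h\in\Gamma\cap a^n\bU$. The same is
true with $\bV$ and $q_I$ in place of $\bU$ and $p_I$.
\end{proposition}

\begin{proof}
The projections $p_I$ increase as $I$ decreases, so they converge strongly to a
projection $p$. Fix $h$ as in the statement. By Lemma \ref{lem:conj}, for all
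small $J$ every element of $h\bU(J)$ is conjugate to $h$ in $\Gamma$. So the
functional $\zeta\mapsto\langle h\zeta,\xi\rangle$ has the constant value
$\varphi(h)$ on the orbit $\bU(J)\xi$. By (P1) we get $\tau(hp_J)=\varphi(h)$,
and in the limit $\tau(hp)=\varphi(h)$. Therefore, for every $I$,
\[
|\varphi(h)-\tau(hp_I)|=|\langle h(p-p_I)\xi,\xi\rangle|\le\|(p-p_I)\xi\| .
\]
The right-hand side does not depend on $h$, and tends to zero as $I$ decreases.
\end{proof}

\section{A fixed vector inequality}\label{sec:key}

We come to the key statement. The Standing Assumptions of \S\ref{sub:standing}
remain in force.

\begin{theorem}\label{thm:key}
Let $g\in\Gamma$ be non-central in $\bG$, and let $\bU$ and $\bV$ be given by
Lemma \ref{lem:torus}. In every tracial representation of $\Gamma$,
\[
|\varphi(g)|^2\le\sup_I\tau(p_I\wedge q_I).
\]
\end{theorem}

\begin{proof}
Let $\varepsilon>0$, and choose an ideal $I$ for which both estimates of
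Proposition \ref{prop:uniform} hold. These estimates and Lemma \ref{lem:torus}
remain valid if $a$ is replaced by a positive power, so we may assume that
$a\in\bG(I)$. Let $e$ be the projection onto the $a^2$-fixed vectors. By (P1) and
(P2), both $a$ and $e$ commute with $p_I$ and with $q_I$.

We first bound $\tau(ep_I)$ from below. By Lemma \ref{lem:torus} we have
$[g,a^n]=a^{2n}v_n$ with $v_n\in\bU$. The normal subgroup $\bG(I)$ of $\bG(R)$
contains $a^{2n}$ and $[g,a^n]$. Hence $v_n\in\bU(I)$, so that $v_np_I=p_I$.
Proposition \ref{prop:uniform} gives
\begin{equation}\label{eq:comm}
|\varphi([g,a^n])-\tau(a^{2n}p_I)|\le\varepsilon\qquad\text{for all }n\ne0 .
\end{equation}
Consider the vectors $\eta_n=a^{-n}ga^n\xi$ and $\zeta_n=a^{2n}p_I\xi$. They
satisfy
\[
\langle\eta_i,\xi\rangle=\varphi(g),\qquad
\langle\eta_i,\eta_j\rangle=\varphi([g,a^{i-j}]),\qquad
\langle\zeta_i,\zeta_j\rangle=\tau(a^{2(i-j)}p_I).
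\]
By \eqref{eq:comm}, the last two quantities differ by at most $\varepsilon$ when
$i\ne j$. They differ by at most $1$ when $i=j$. Therefore
\[
|\varphi(g)|^2\le\Big\|\frac1N\sum_{n=1}^N\eta_n\Big\|^2
\le\Big\|\frac1N\sum_{n=1}^N\zeta_n\Big\|^2+\varepsilon+\frac1N .
\]
By (P2), the averages of the $\zeta_n$ converge to $ep_I\xi$. We obtain
\begin{equation}\label{eq:p}
\tau(ep_I)\ge|\varphi(g)|^2-\varepsilon .
\end{equation}

Next, Proposition \ref{prop:uniform} for $\bV$ gives
$|\varphi(a^{2n})-\tau(a^{2n}q_I)|\le\varepsilon$ for all $n\ge1$. Averaging over
$n$ and using (P2) once more, we obtain
\begin{equation}\label{eq:q}
\tau(eq_I)\ge\tau(e)-\varepsilon .
\end{equation}

The projections $ep_I$ and $eq_I$ both lie below $e$, and their meet lies below
$p_I\wedge q_I$. By (P3), \eqref{eq:p} and \eqref{eq:q},
\[
\tau(p_I\wedge q_I)\ge\tau(ep_I)+\tau(eq_I)-\tau(e)\ge|\varphi(g)|^2-2\varepsilon .
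\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:arith}
Suppose that $\operatorname{char}(F)\ne2$. Consider a tracial representation of
$\Gamma$ in which no finite-index subgroup fixes a non-zero vector. Then
$\varphi$ vanishes off the finite group $\Gamma\cap\mathrm Z(\bG)$.
\end{corollary}

\begin{proof}
The range of $p_I\wedge q_I$ is fixed by $\langle\bU(I),\bV(I)\rangle$, which has
finite index by Theorem \ref{thm:RV}. So $p_I\wedge q_I=0$ for every $I$, and
Theorem \ref{thm:key} applies.
\end{proof}

\section{Proof of character rigidity}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:traces}]
Let $F,S,R,\bG$ and $f$ be given by Theorem \ref{thm:arith}. Since
$\rank_{F_v}(\bG)=1$ for some $v\in S$ and $\bG$ is $F$-isotropic, we have
$\rank_F(\bG)=1$. Since $\rank(H)\ge2$, the set $S$ contains another place. Let
$\Gamma$ be a finite-index normal subgroup of $\bG(R)$ contained in
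$f^{-1}(\Lambda)$. The Standing Assumptions now hold, and $\Lambda_0=f(\Gamma)$
has finite index in $\Lambda$.

Pull the GNS representation of $\varphi$ back to $\Gamma$. Finite-index subgroups
of $\Gamma$ map onto finite-index subgroups of $\Lambda$, so Corollary
\ref{cor:arith} applies. It shows that $\varphi$ vanishes on
$\Lambda_0\setminus C$, where $C$ is the finite group
$f(\Gamma\cap\mathrm Z(\bG))$.

Let $g\in\Lambda\setminus\mathrm Z(\Lambda)$. By the Borel density theorem
\cite[\S II.4]{Margulis}, the centralizer in $H$ of a finite-index subgroup of
$\Lambda$ is central. So the conjugacy class of $g$ in $\Lambda$ is infinite. We
may therefore choose conjugates $g_1,g_2,\dots$ of $g$ lying in a single left
coset of $\Lambda_0$ and in distinct left cosets of $C$. Then
$\varphi(g_j^{-1}g_i)=0$ for $i\ne j$, which says that the vectors $g_i\xi$ are
orthonormal. Each of them has inner product $\varphi(g)$ with $\xi$. Bessel's
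inequality forces $\varphi(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi$ be a character of $\Lambda$ that does not vanish off the center. By
Theorem \ref{thm:traces}, its GNS representation has a non-zero vector fixed by a
finite-index subgroup $K$, which we may take to be normal. By (P1), $p_K$ is a
non-zero central projection of the factor $\cM$, so $p_K=1$. Thus $\varphi$ is a
character of the finite group $\Lambda/K$. It is therefore the normalized trace
of an irreducible representation of that group.
\end{proof}

\section{Further implications}\label{sec:further}

\begin{proof}[Proof of Corollary \ref{cor:all}]
If the ambient group has a factor of rank one, apply Theorem \ref{thm:main}.
Otherwise all of its almost simple factors have rank at least two, and so it has
property (T). Irreducible lattices in such groups are character rigid by
\cite[Theorem A]{BBHP} when there are several factors, and by
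\cite[Theorem A]{BBH} when there is only one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SZ}]
Following Vershik \cite{Vershik}, consider the trace $\varphi(g)=\mu(\Fix(g))$.
It is the matrix coefficient of the vector $(\delta_x)_{x\in X}$ in the
representation $\int_X^\oplus\ell^2(\Lambda x)\,d\mu(x)$, which therefore
contains the GNS representation of $\varphi$. By hypothesis almost every orbit
$\Lambda x$ is infinite. A finite-index subgroup has only infinite orbits in such
a set $\Lambda x$, so it fixes no non-zero vector of this representation. Now
apply Theorem \ref{thm:traces}.
\end{proof}

\end{document}
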